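# Lawvere completion without associativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clementino and Hofmann proved that a quantale $V$ is a Lawvere-complete $(\mathbb T,V)$-category under three hypotheses beyond their standing ones, as a first step towards a completion. The completions constructed since then require Kleisli convolution to be associative. We remove all three hypotheses, determine exactly which $\mathbb T$-algebras in $V$-Cat are Lawvere complete, and construct the completion without associativity. We also extend the theorem "Lawvere complete = weakly sober" to every completely distributive quantale. Counterexamples show that the known construction fails in this generality, and that for arbitrary lax extensions a completion need not exist.

## 1. Setting and results

### Notation

We use the axiom of choice. Let $(V,\otimes,k)$ be a commutative unital quantale with $k\ne\bot$. The composite of $V$-relations $r:X\nrightarrow Y$ and $s:Y\nrightarrow Z$ is $sr(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$, and $r^\circ$ is the converse of $r$. Maps are regarded as $V$-relations, and points as maps from $1$.

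A *lax extension* of a Set-monad $\mathbb T=(T,e,m)$ assigns monotonically to each $r:X\nrightarrow Y$ a relation $\hat Tr:TX\nrightarrow TY$, such that
$$\hat Ts\,\hat Tr\le\hat T(sr),\qquad Tf\le\hat Tf,\qquad (Tf)^\circ\le\hat T(f^\circ),\qquad er\le\hat Tr\,e,\qquad m\,\hat T\hat Tr\le\hat Tr\,m .$$
The last two axioms are equivalent to $re^\circ\le e^\circ\hat Tr$ and $\hat T\hat Tr\,m^\circ\le m^\circ\hat Tr$. The axioms imply $\hat T(g^\circ rf)=(Tg)^\circ\,\hat Tr\,Tf$ for maps $f,g$.

Write $r:X\rightharpoonup Y$ for $r:TX\nrightarrow Y$. *Kleisli convolution* is defined by
$$s\circ r=s\,\overline r,\qquad\text{where }\overline r=\hat Tr\,m_X^\circ .$$

A *category*, meaning a $(\mathbb T,V)$-category, is a pair $(X,a)$ with $a:X\rightharpoonup X$, $e^\circ\le a$ and $a\circ a\le a$. Its underlying $V$-category is $(X,ae)$. It is *separated* if $k\le a(ex,x')\wedge a(ex',x)$ implies $x=x'$. A map $f:(Y,b)\to(X,a)$ is a *functor* if $b\le f^\circ a\,Tf$, and is *fully faithful* if equality holds. Subsets carry the restricted structure. Put $f_*=a\,Tf$ and $f^*=f^\circ a$.

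A *module* $\varphi:(Y,b)\rightharpoonup(X,a)$ satisfies $a\circ\varphi\le\varphi$ and $\varphi\circ b\le\varphi$. Modules are *adjoint*, $\varphi\dashv\psi$, if $b\le\psi\circ\varphi$ and $\varphi\circ\psi\le a$. Following [CH], $X$ is *(Lawvere) complete* if every such adjunction, for every $Y$, has the form $f_*\dashv f^*$ for a functor $f$. For the identity monad this is Lawvere's Cauchy completeness [L].

The **standard setting** is that of [CH, §§2.1, 3.1]:

- $V$ is completely distributive, and $k=\top$ or $T\emptyset=\emptyset$.
- $\mathbb T$ is non-trivial, $T$ sends pullbacks to weak pullbacks, and the naturality squares of $m$ are weak pullbacks.
- $\hat Tr(\mathfrak x,\mathfrak y)=\bigvee\{v:(\mathfrak x,\mathfrak y)\in B(r_v)\}$, where $r_v=\{(x,y):v\le r(x,y)\}$ and $B$ is Barr's extension of $T$ to ordinary relations.

In this setting $\xi(\mathfrak v)=\bigvee\{v:\mathfrak v\in T({\uparrow}v)\}$ is a $\mathbb T$-algebra structure on $V$ and a $V$-functor $(TV,\hat T\hom)\to(V,\hom)$. Hence $\hom_\xi=\hom\cdot\,\xi$ makes $V$ a category [CH, §§3.1–3.2].

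### Previous results

Theorem 3.4 of [CH] says that $(V,\hom_\xi)$ is complete in the standard setting under three further hypotheses:

1. $T1=1$;
2. the *Hopf condition* $\xi\cdot T(\otimes)=\otimes\cdot\langle\xi\,T\pi_1,\xi\,T\pi_2\rangle$, assumed there from §3.3 on;
3. $\overline{\hom_\xi}=\xi^\circ\hom\xi$.

The same paper identifies completeness with weak sobriety for topological spaces and approach spaces.

Hofmann and Tholen [HT] dispense with (3). For *strict topological theories* with $T1=1$, they prove that $V$ is complete and that the separated complete categories are reflective. The reflection of $X$ is the category $\tilde X$ of right adjoint presheaves. Hofmann [H] and Clementino and Hofmann [CH2] develop presheaves, injectivity and relative cocompletions without (1). Hofmann and Stubbe [HSt] study the corresponding Stone duality. All these papers assume (2) and use the resulting associativity of $\circ$.

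Hofmann and Reis [HR] weaken the assumptions of [CH] for the ultrafilter monad. Under conditions on $V$, they prove completeness results for $V$-categories with a compatible compact Hausdorff topology. I know of no completion theorem for non-associative $\circ$.

The Hopf condition fails in natural examples. For Lawvere's quantale $[0,\infty]$ and the powerset monad, whose extension is the Hausdorff distance, it would say $\sup(u_i+v_i)=\sup u_i+\sup v_i$. It fails in the same way for the standard extension of the list monad. It also fails for the ultrafilter monad with any discontinuous left-continuous t-norm on $[0,1]$.

### New results

Call a lax extension **tame** if, for all relations $r$, maps $f$, and relations $p:1\nrightarrow A$, $q:A\nrightarrow1$:

- **(H1)** $m^\circ\,\hat Tr\le\hat T\hat Tr\,m^\circ$;
- **(H2)** $\hat T(rf^\circ)\le\hat Tr\,\hat T(f^\circ)$;
- **(H3)** $1_1\le qp$ implies $1_{T1}\le\hat Tq\,\hat Tp$.

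*Every extension in the standard setting is tame.* So is every associative lax extension in the sense of [HSe], and in particular that of every strict topological theory. See Proposition 3.

**Theorem A.** *Let $\hat T$ be tame. Let $(X,a_0)$ be a $V$-category with a $\mathbb T$-algebra structure $\alpha$ such that $\alpha\,\hat Ta_0\le a_0\alpha$. Then $(X,a_0\alpha)$ is Lawvere complete if and only if $(X,a_0)$ is Cauchy complete.*

*In particular, $(V,\hom_\xi)$ is Lawvere complete throughout the standard setting, without any of (1)–(3).*

**Theorem B.** *Let $\hat T$ be tame. The separated Lawvere-complete categories form a full reflective subcategory of $(\mathbb T,V)$-Cat. The unit $X\to LX$ is fully faithful, and $|LX|\le|V|^{|T1\times X|}$.*

**Theorem C.** *For the ultrafilter monad and any completely distributive $V$, a category is Lawvere complete if and only if every irreducible closed $V$-set is the closure of a point.*

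The terms in Theorem C are defined in §6. In the next theorem, $\operatorname{cl}$ is the closure operator defined in §5, which generalises the L-closure of [HT].

**Theorem D.**

1. *For the ultrafilter monad in the standard setting, $V$ is injective with respect to fully faithful functors only if the Hopf condition holds.*
2. *For the ultrafilter monad and $V=([-\infty,\infty],\le,+)$, there is a countable category $A$ such that $\operatorname{cl}A\ne\operatorname{cl}\operatorname{cl}A$ in every complete category containing $A$. In particular, $\tilde A$ is not complete.*
3. *There is a lax extension satisfying axioms (a)–(e) of [CH, §2.1] for which the conclusions of Theorems A and B both fail.*

Thus neither the injectivity method nor the construction of [HT] gives Theorems A and B, and tameness cannot simply be omitted. I do not claim that each of (H1)–(H3) is individually necessary.

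The main new step is Lemma 4, which recovers the one instance of associativity that is needed.

## 2. Preliminaries

**Lemma 1.** *For every lax extension:*

(a) $er\le\overline r$ and $1\le\hat T1\le\overline{e^\circ}$. *Hence* $r\le e^\circ\circ r$ and $r\le r\circ e^\circ$.

(b) $\overline{g^\circ r}=(Tg)^\circ\overline r$, $\;Tg\,\overline r\le\overline{gr}$, and $\overline{r\,Tf}\le\overline r\,Tf$.

(c) *If* (H1) *holds, then* $\overline s\,\overline r\le\overline{s\circ r}$. *Hence* $(t\circ s)\circ r\le t\circ(s\circ r)$.

*Proof.* (a) We have $er\le\hat Tr\,e_{TX}\le\hat Tr\,m^\circ$. Also $\hat T1=\hat T1\,(Te)^\circ m^\circ\le\hat T(e^\circ)m^\circ$.

(b) This follows from the axioms, the formula for $\hat T(g^\circ rf)$, and $TTf\,m^\circ\le m^\circ\,Tf$.

(c) This is noted in [CH, §2.4]. We have
$$\overline s\,\overline r\le\hat Ts\,\hat T\hat Tr\,m_{TX}^\circ m_X^\circ=\hat Ts\,\hat T\hat Tr\,(Tm_X)^\circ m_X^\circ\le\hat T(s\,\hat Tr\,m_X^\circ)\,m_X^\circ .\qquad\square$$

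We use these rules without further mention. The largest $s$ with $s\circ r\le t$ is
$$(t/r)(\mathfrak y,z)=\bigwedge_{\mathfrak x}\hom\big(\overline r(\mathfrak x,\mathfrak y),t(\mathfrak x,z)\big).$$
By Lemma 1(b),
$$g^\circ(t/r)\,Tf=(g^\circ t)/(f^\circ r).\tag{2.1}$$
Under (H1), $b=r/r$ is transitive, since $(b\circ b)\circ r\le b\circ(b\circ r)\le r$. It is therefore a category structure whenever $e^\circ\circ r\le r$.

**Lemma 2.** *For any lax extension, let $\varphi\dashv\psi$ with $\varphi:(Y,b)\rightharpoonup(X,a)$, and let $f:Y\to X$ be a map. The following are equivalent.*

(i) *$f$ is a functor, $\varphi=f_*$ and $\psi=f^*$.*

(ii) *$\varphi\le f_*$ and $\psi\le f^*$.*

(iii) *$k\le\varphi(ey,fy)$ and $k\le\psi(efy,y)$ for all $y$.*

*Proof.* Clearly (i) implies (ii). Given (ii), we have
$$b\le f^\circ(a\circ\varphi)\le f^\circ\varphi,\qquad b\le\psi\circ(a\,Tf)\le\psi\,Tf.$$
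Evaluating at $(ey,y)$ gives (iii).

Condition (iii) says $fe^\circ\le\varphi$ and $f^\circ e^\circ\le\psi$. These give $Tf\le\overline\varphi$ and $(Tf)^\circ\le\overline\psi$. Therefore
$$a\,Tf\le a\circ\varphi\le\varphi,\qquad \varphi\,(Tf)^\circ\le\varphi\circ\psi\le a,$$
$$f^\circ a\le(f^\circ e^\circ)\circ a\le\psi,\qquad f\psi\le(fe^\circ)\circ\psi\le a.$$
So $\varphi=f_*$ and $\psi=f^*$. Finally $b\le f^\circ(a\circ\varphi)\le f^\circ a\,Tf$. $\square$

**Proposition 3.** *Associative lax extensions, and all extensions in the standard setting, are tame.*

*Proof.* Associativity means that (H1) holds and $\hat T$ preserves composition. Then (H2) and (H3) are immediate.

Consider the standard setting. Write $u\ll v$ if $v\le\bigvee D$ always implies $u\le d$ for some $d\in D$. Every $v$ is the join of the elements $u\ll v$. The weak pullback hypotheses imply that $B$ preserves composition and that $m^\circ\,BR=BBR\,m^\circ$. By definition of $\hat T$, we have $B(r_u)\subseteq(\hat Tr)_u$, and $u\ll\hat Tr(\mathfrak x,\mathfrak y)$ implies $(\mathfrak x,\mathfrak y)\in B(r_u)$.

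(H1) Let $u\ll\hat Tr(\mathfrak x,m\mathfrak Y)$. Then there is $\mathfrak X$ with $m\mathfrak X=\mathfrak x$ and $(\mathfrak X,\mathfrak Y)\in BB(r_u)\subseteq B((\hat Tr)_u)$. So $u\le\hat T\hat Tr(\mathfrak X,\mathfrak Y)$.

(H2) Let $u\ll v\ll\hat T(rf^\circ)(\mathfrak z,\mathfrak y)$. Since $(rf^\circ)_v\subseteq r_uf^\circ$, we get $(\mathfrak z,\mathfrak y)\in B(r_u)(Tf)^\circ$. So $u\le(\hat Tr\,(Tf)^\circ)(\mathfrak z,\mathfrak y)$.

(H3) For $\mathfrak s\in T1$ and $x\in A$, the definition gives $p(x)\le\hat Tp(\mathfrak s,Tx(\mathfrak s))$ and $q(x)\le\hat Tq(Tx(\mathfrak s),\mathfrak s)$. Hence
$$k\le\bigvee_xp(x)\otimes q(x)\le(\hat Tq\,\hat Tp)(\mathfrak s,\mathfrak s).\qquad\square$$

## 3. Cauchy pairs

In §§3–5 the extension is tame. Since modules need not compose, we work with pairs on which no module axioms are imposed.

A **Cauchy pair** on $(X,a)$ consists of $\varphi:1\rightharpoonup X$ and $\psi:X\rightharpoonup1$ with
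$$e_1^\circ\le\psi\circ\varphi,\qquad\varphi\circ\psi\le a.$$
Given a functor $h:X\to(Z,c)$, a point $z\in Z$ is an **$h$-limit** of the pair if
$$\varphi\le h^\circ z_*,\qquad\psi\le z^*\,Th.$$
For $h=1_X$ we say *limit*.

If $z$ is an $h$-limit and $g:Z\to Z'$ is a functor, then $gz$ is a $gh$-limit. The converse holds if $g$ is fully faithful. If $z$ and $z'$ are both $h$-limits, then
$$e_1^\circ\le\psi\circ\varphi\le z'^*\,Th\,(Th)^\circ\,\overline{z_*}\le z'^\circ(c\circ c)\,Tz\le z'^\circ c\,Tz.\tag{3.1}$$
Thus $k\le c(ez,z')$, and $h$-limits are unique when $Z$ is separated.

For a Cauchy pair put $p=\overline\varphi\,e_1:1\nrightarrow TX$. Then
$$1_1\le\psi p,\qquad p\psi\le\overline a,\qquad\varphi\le a\,m_X\,\hat Tp.\tag{3.2}$$
The first inequality restates $e_1^\circ\le\psi\circ\varphi$. The second follows from $p\psi\le\overline\varphi\,\overline\psi\le\overline{\varphi\circ\psi}$. For the third, (H3) gives $\varphi\le\varphi\,\hat T\psi\,\hat Tp$, and $\varphi\circ\psi\le a$ gives $\varphi\,\hat T\psi\le a\,m_X$.

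**Lemma 4.** *If $(\varphi,\psi)$ is a Cauchy pair on $(X,a)$ and $\chi:(Z,c)\rightharpoonup(X,a)$ is a module, then $\varphi\circ(\psi\circ\chi)\le\chi$.*

*Proof.* By (3.2), $p\psi\overline\chi\le\overline a\,\overline\chi\le\overline\chi$. Hence
$$\varphi\circ(\psi\circ\chi)\le a\,m_X\,\hat Tp\;\hat T(\psi\overline\chi)\,m_Z^\circ\le a\,m_X\,\hat T\overline\chi\,m_Z^\circ .$$
By (H2), $\hat T\overline\chi\le\hat T\hat T\chi\,(Tm_Z)^\circ\,\hat T1_{TZ}$. Also $\hat T1_{TZ}\,m_Z^\circ\le\hat T\hat T1_Z\,m_Z^\circ\le m_Z^\circ\,\hat T1_Z$. Using $m_Z\,Tm_Z=m_Z\,m_{TZ}$, we obtain
$$\varphi\circ(\psi\circ\chi)\le a\,(m_X\,\hat T\hat T\chi\,m_{TZ}^\circ)\,m_Z^\circ\,\hat T1_Z\le(a\circ\chi)\,\hat T1_Z\le\chi\,\overline c\le\chi.\qquad\square$$

**Proposition 5.** *For a category $(Z,c)$ the following are equivalent.*

(i) *$Z$ is complete.*

(ii) *For every functor $h:(X,a)\to Z$, every Cauchy pair on $X$ has an $h$-limit.*

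(iii) *Every Cauchy pair on $Z$ has a limit.*

*Proof.* (i)⇒(ii). The relation $h^*=h^\circ c$ is a module, because $h^*\circ c\le h^*$ and $a\circ h^*=a(Th)^\circ\overline c\le h^\circ c\,\overline c\le h^*$. Given a Cauchy pair $(\varphi,\psi)$ on $X$, put
$$\Psi=\psi\circ h^*,\qquad\Phi=c/\Psi,\qquad b=\Psi/\Psi.$$
Lemma 4 gives $\varphi\circ\Psi\le h^\circ c$, and by definition $\Psi=\psi(Th)^\circ\overline c$. Consequently
$$h\varphi\le\Phi,\qquad\psi\,(Th)^\circ\le\Psi.\tag{3.3}$$
Moreover
$$e^\circ\circ\Psi\le(\psi\circ\varphi)\circ\Psi\le\psi\circ(\varphi\circ\Psi)\le\Psi,$$
so $(1,b)$ is a category.

The relation $\Psi$ is a module $Z\rightharpoonup(1,b)$, since $b\circ\Psi\le\Psi$ and $\Psi\circ c\le\psi\circ(h^*\circ c)\le\Psi$. The relation $\Phi$ is a module in the other direction, since
$$(c\circ\Phi)\circ\Psi\le c\circ(\Phi\circ\Psi)\le c,\qquad(\Phi\circ b)\circ\Psi\le\Phi\circ(b\circ\Psi)\le c.$$
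By (3.3), $e^\circ\le\psi\circ\varphi\le\Psi\circ\Phi$. Therefore
$$b\le e^\circ\circ b\le(\Psi\circ\Phi)\circ b\le\Psi\circ(\Phi\circ b)\le\Psi\circ\Phi.$$
So $\Phi\dashv\Psi$. By (i), $\Phi=z_*$ and $\Psi=z^*$ for some $z$. By (3.3), $z$ is an $h$-limit.

(ii)⇒(iii) is trivial.

(iii)⇒(i). Let $\varphi\dashv\psi$ with $\varphi:(Y,b)\rightharpoonup Z$. For $y\in Y$ put $\varphi_y=\varphi\,Ty$ and $\psi_y=y^\circ\psi$. Then $\varphi_y\circ\psi_y\le\varphi\circ\psi\le c$. Since $\varphi\circ y_*\le(\varphi\circ b)\,Ty\le\varphi_y$, we also have
$$e_1^\circ\le y^\circ y_*\le y^\circ\big((\psi\circ\varphi)\circ y_*\big)\le\psi_y\circ(\varphi\circ y_*)\le\psi_y\circ\varphi_y.$$
Choose a limit $z=f(y)$ of the Cauchy pair $(\varphi_y,\psi_y)$. Then
$$e_1^\circ\le z^*\circ\varphi_y\le z^\circ\varphi\,Ty,\qquad e_1^\circ\le\psi_y\circ z_*\le y^\circ\psi\,Tz.$$
This is condition (iii) of Lemma 2. $\square$

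## 4. Proof of Theorem A

We use Proposition 5 both for $\mathbb T$ and for the identity monad.

**Necessity.** We show that the underlying $V$-category of *any* complete category $(X,a)$ is Cauchy complete. Let $p:1\nrightarrow X$ and $q:X\nrightarrow1$ satisfy $1\le qp$ and $pq\le ae$. Put $\varphi=pe_1^\circ$ and $\psi=qe_X^\circ$. Then
$$e_1^\circ\le q\varphi\le\psi\circ\varphi,\qquad\varphi\circ\psi\le e_X^\circ\,\hat Tp\,\hat T(qe_X^\circ)\,m^\circ\le e_X^\circ\circ a\le a.$$
A limit $z$ of $(\varphi,\psi)$ satisfies $p\le aez$ and $q\le z^\circ ae$. So it is a limit of $(p,q)$.

**Sufficiency.** Put $a=a_0\alpha$. It is reflexive, and
$$a\circ a=a_0\alpha\,\hat Ta_0\,T\alpha\,m^\circ\le a_0\alpha\,m\,m^\circ\le a.$$
Let $(\varphi,\psi)$ be a Cauchy pair on $(X,a)$, and take $p$ as in (3.2). Then $1\le\psi p\le(\psi\alpha^\circ)(\alpha p)$ and $\alpha p\psi\le a\overline a\le a_0\alpha$. So $(\alpha p,\psi\alpha^\circ)$ is a Cauchy pair on the $V$-category $(X,a_0)$.

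Let $z$ be a limit of it, so that $\alpha p\le a_0z$ and $\psi\alpha^\circ\le z^\circ a_0$. The second inequality gives $\psi\le z^\circ a$. The first, together with (3.2), gives
$$\varphi\le a\,m\,\hat Tp=a\,T\alpha\,\hat Tp\le a\,\hat T(a_0z)=a_0\alpha\,\hat Ta_0\,Tz\le a\,Tz.$$
Hence $z$ is a limit of $(\varphi,\psi)$.

Finally, $(V,\hom)$ is Cauchy complete for every $V$ [CH, Theorem 1.6]. With Proposition 3 this gives the last assertion. $\square$

## 5. Proof of Theorem B

Let $(Z,c)$ be a category and $i:S\hookrightarrow Z$ a subset. Define $\operatorname{cl}S$ to be the set of $i$-limits of Cauchy pairs on $S$. Then
$$z\in\operatorname{cl}S\iff e_1^\circ\le z^*\,Ti\,(Ti)^\circ\,\overline{z_*}.\tag{5.1}$$
The forward implication is contained in (3.1). Conversely, we always have
$$(i^\circ z_*)\circ(z^*Ti)\le i^\circ(z_*\circ z^*)\,Ti\le i^\circ c\,Ti.$$
So the right side of (5.1) makes $(i^\circ z_*,z^*Ti)$ a Cauchy pair with $i$-limit $z$.

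By (5.1), $\operatorname{cl}$ is monotone. Call $S$ *L-closed* if $\operatorname{cl}S\subseteq S$. Intersections of L-closed sets are L-closed, so every $S$ has a least L-closed superset $\langle S\rangle$. For $S\subseteq Z'\subseteq Z$ we have $\operatorname{cl}_{Z'}S=Z'\cap\operatorname{cl}_ZS$. Hence an L-closed subset of an L-closed subset is L-closed.

**Lemma 6.**

(a) *Products of complete categories, and L-closed subsets of complete categories, are complete.*

(b) *Two functors into a separated category agree on an L-closed set.*

(c) *If $h:X\to Z$ is a functor, $Z$ is separated and $Z=\langle hX\rangle$, then $z\mapsto h^\circ z_*$ is an injection $Z\to V^{T1\times X}$.*

*Proof.* (a) The product of the categories $(Z_j,c_j)$ has structure $\bigwedge_j\pi_j^\circ c_j\,T\pi_j$. By Proposition 5, a Cauchy pair on it has $\pi_j$-limits $z_j$. Then $(z_j)_j$ is a limit. Likewise, a Cauchy pair on an L-closed subset has an $i$-limit, which lies in the subset.

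(b) Functors preserve $h$-limits, and these are unique in a separated category.

(c) Let $\chi,\chi':1\rightharpoonup Z$ satisfy $c\circ\chi\le\chi$ and $c\circ\chi'\le\chi'$. We claim that $S=\{z:z^\circ\chi\le z^\circ\chi'\}$ is L-closed. For $z\in\operatorname{cl}S$, take the Cauchy pair $\varphi=i^\circ z_*$, $\psi=z^*Ti$. Then
$$z^\circ\chi\le(\psi\circ\varphi)\circ(z^\circ\chi)\le\psi\circ\big(\varphi\circ(z^\circ\chi)\big)\le\psi\circ(i^\circ\chi)\le\psi\circ(i^\circ\chi')\le z^\circ\chi'.$$
The third inequality uses $Tz(Tz)^\circ\le1$ and $c\circ\chi\le\chi$. The last uses $Ti(Ti)^\circ\le1$ and $c\circ\chi'\le\chi'$. This proves the claim.

Now suppose $h^\circ w_*=h^\circ w'_*$. Applying the claim to $w_*$ and $w'_*$ in both orders gives $w_*=w'_*$. By separation, $w=w'$. $\square$

The next lemma adapts the presheaf construction of [H]. It uses only one-sided associativity.

**Lemma 7.** *Every category $(X,a)$ has a fully faithful functor $j$ into a separated complete category $PX$.*

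*Proof.* Put
$$PX=\{w:X\rightharpoonup1\mid w\circ a\le w,\ e_1^\circ\circ w\le w\},$$
and let $\varepsilon:X\rightharpoonup PX$ be evaluation.

For any $\theta:X\rightharpoonup Y$ and $y\in Y$, we have $y^\circ(\theta\circ a)=(y^\circ\theta)\circ a$ and $y^\circ(e^\circ\circ\theta)=e_1^\circ\circ(y^\circ\theta)$. This has two consequences.

- We have $\varepsilon\circ a\le\varepsilon$ and $e^\circ\circ\varepsilon\le\varepsilon$. So $d=\varepsilon/\varepsilon$ is a category structure on $PX$.
- Every module $\theta:X\rightharpoonup Y$ equals $f^\circ\varepsilon$ for a map $f:Y\to PX$.

In particular, $a=j^\circ\varepsilon$ for a map $j:X\to PX$. By (2.1), $d\,Tj=\varepsilon/a=\varepsilon$. Thus $j^\circ d\,Tj=a$, and $j$ is fully faithful.

If $k\le d(ew,w')$, then $w(\mathfrak x)\le\overline\varepsilon(\mathfrak x,ew)\le w'(\mathfrak x)$. So $PX$ is separated.

Let $\varphi\dashv\psi$ with $\varphi:(Y,b)\rightharpoonup PX$. The relation $\theta=\psi\,Tj$ is a module, because
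$$b\circ\theta\le(b\circ\psi)\,Tj\le\theta,\qquad\theta\circ a\le\psi\circ(ja)\le\psi\circ(d\,Tj)\le\theta.$$
Write $\theta=f^\circ\varepsilon$. Then
$$\psi\circ\varepsilon=\psi\circ(d\,Tj)\le f^\circ\varepsilon,\qquad \varphi\circ(f^\circ\varepsilon)\le(\varphi\circ\psi)\,Tj\le\varepsilon.$$
By (2.1), $\psi\le f^\circ d$ and $\varphi\le d\,Tf$. Lemma 2 finishes the proof. $\square$

*Proof of Theorem B.* We use the construction from Freyd's adjoint functor theorem. Consider the set of all functors $h_\lambda:X\to Z_\lambda$, where $Z_\lambda$ is separated and complete and its underlying set is a subset of $V^{T1\times X}$. Let $\eta:X\to\prod_\lambda Z_\lambda$ be the induced functor, and put
$$LX=\langle\eta X\rangle.$$
This category is separated. By Lemma 6(a) and (c), it is complete and satisfies the stated cardinality bound.

Let $h:X\to Z$ be a functor with $Z$ separated and complete. By Lemma 6(a) and (c), the corestriction $X\to\langle hX\rangle$ is isomorphic to some $h_\lambda$. Hence $h$ factors through $\eta:X\to LX$. The factorisation is unique by Lemma 6(b).

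Finally, the fully faithful functor $j$ of Lemma 7 factors through $\eta$. So $\eta$ is fully faithful. $\square$

## 6. Sobriety: proof of Theorem C

Let $\mathbb T$ be the ultrafilter monad, in the standard setting. For a $V$-set $\varphi:X\to V$ and an ultrafilter $\mathfrak x$, put
$$\lim\nolimits_{\mathfrak x}\varphi=\bigvee_{A\in\mathfrak x}\bigwedge_{x\in A}\varphi(x)=\bigwedge_{A\in\mathfrak x}\bigvee_{x\in A}\varphi(x).$$
By complete distributivity the two expressions agree, and $\lim_{\mathfrak x}$ preserves finite joins. For $\varphi:1\rightharpoonup X$ and $\psi:X\rightharpoonup1$, we have
$$\psi\circ\varphi=\bigvee_{\mathfrak x}(\lim\nolimits_{\mathfrak x}\varphi)\otimes\psi(\mathfrak x),\qquad(\varphi\circ\psi)(\mathfrak x,x)=\bigvee_{m\mathfrak X=\mathfrak x}(\lim\nolimits_{\mathfrak X}\psi)\otimes\varphi(x).$$

Fix a category $(X,a)$. Call $\varphi$ *closed* if $a\circ\varphi\le\varphi$; equivalently, $\varphi$ is a functor $X\to V$. The *closure* of $A\subseteq X$ is the $V$-set $\Gamma A=\bigvee_{\mathfrak x\ni A}a(\mathfrak x,-)$. Lai and Tholen's equivalence between convergence and closure structures [LT] gives the following facts: each $\Gamma A$ is closed, $\Gamma$ preserves finite joins, and $a(\mathfrak x,-)=\bigwedge_{A\in\mathfrak x}\Gamma A$.

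Put $[\varphi,\chi]=\bigwedge_x\hom(\varphi(x),\chi(x))$ and $\delta(A)=[\varphi,\Gamma A]$. Call a closed $\varphi$ **irreducible** if $\delta$ preserves finite joins, including the empty one, and
$$k\le\bigvee_{A\subseteq X}\Big(\bigwedge_{x\in A}\varphi(x)\Big)\otimes\delta(A).\tag{6.1}$$
For $V=2$, condition (6.1) is automatic, and this is the usual notion of irreducible closed set.

*Proof of Theorem C.* Suppose $X$ is complete and $\varphi$ is irreducible. Put
$$\psi(\mathfrak x)=\bigwedge_{A\in\mathfrak x}\delta(A)=[\varphi,a(\mathfrak x,-)].$$
If $A\in m\mathfrak X$, then $\psi\le\delta(A)$ on a member of $\mathfrak X$. Hence $\lim_{\mathfrak X}\psi\le\psi(m\mathfrak X)$, and so $\varphi\circ\psi\le a$.

Let $u\le\delta(A)$ be coprime. The sets $A'$ with $u\not\le\delta(A')$ form an ideal that does not contain $A$. An ultrafilter $\mathfrak x\ni A$ disjoint from this ideal satisfies $u\le\psi(\mathfrak x)$ and $\bigwedge_A\varphi\le\lim_{\mathfrak x}\varphi$. Every element of a completely distributive lattice is a join of coprimes [G, I-3.16]. So (6.1) gives $k\le\psi\circ\varphi$.

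Thus $(\varphi,\psi)$ is a Cauchy pair, and it has a limit $x$. Then $\varphi\le x_*=\Gamma\{x\}$ and $k\le x^*\circ\varphi\le\varphi(x)$. Since $\varphi$ is closed, $\varphi=\Gamma\{x\}$.

Conversely, suppose every irreducible closed $V$-set is the closure of a point, and let $(\varphi,\psi)$ be a Cauchy pair. Enlarging $\varphi$ to $a/\psi$, we may assume that $\varphi$ is closed. We claim that
$$[\varphi,\chi]=\psi\circ\chi\qquad\text{for every closed }\chi.$$
The inequality $\ge$ is Lemma 4 with $Z=(1,k)$. For $\le$, suppose $u\otimes\varphi\le\chi$. Then $u\otimes\lim_{\mathfrak x}\varphi\le\lim_{\mathfrak x}\chi$, whence $u\le u\otimes(\psi\circ\varphi)\le\psi\circ\chi$.

It follows that $\delta(A)=\psi\circ\Gamma A$ preserves finite joins. Also $\psi(\mathfrak x)\otimes\varphi\le a(\mathfrak x,-)$, so $\psi(\mathfrak x)\le\delta(A)$ whenever $A\in\mathfrak x$. Hence $k\le\psi\circ\varphi$ implies (6.1).

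Therefore $\varphi$ is irreducible, and $\varphi=x_*$ for some $x$. Since $k\le\varphi(x)$, we get $\psi\le x^*$. So $x$ is a limit, and Proposition 5 applies. $\square$

## 7. Proof of Theorem D

### Part 1: injectivity forces the Hopf condition

The Hopf condition says that $\lim_{\mathfrak u}(u\otimes v)=\lim_{\mathfrak u}u\otimes\lim_{\mathfrak u}v$ for all $u,v:I\to V$ and all ultrafilters $\mathfrak u$ on $I$. The inequality $\ge$ always holds, and we may assume that $\mathfrak u$ is non-principal.

Let $Y=I\sqcup I'\sqcup\{\infty\}$, where primes denote copies. Write $\dot y=ey$. Define $c$ on the following *arrows*, and put $c=\bot$ elsewhere:
$$c(\dot y,y)=k,\qquad c(\dot i,i')=v_i,\qquad c(\mathfrak u',\infty)=k,\qquad c(\mathfrak u,\infty)=\lim\nolimits_{\mathfrak u}v.$$
By [CH, Proposition 3.1], transitivity amounts to
$$(\lim\nolimits_{\mathfrak w}c)\otimes c(\mathfrak y,y)\le c(m\mathfrak Y,y)$$
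for all ultrafilters $\mathfrak w$ on $TY\times Y$ with projections $\mathfrak Y$ and $\mathfrak y$. We may assume that $\mathfrak w$ is concentrated on arrows and that $(\mathfrak y,y)$ is an arrow. There are three cases, and equality holds in each.

- If $\mathfrak w$ is concentrated on the loops $(\dot y,y)$, then $m\mathfrak Y=\mathfrak y$.
- If $\mathfrak w$ is principal at one of the last two arrows, then $(\mathfrak y,y)$ is the loop at $\infty$.
- If $\mathfrak w$ is concentrated on the arrows $(\dot i,i')$, then $m\mathfrak Y=\mathfrak v$ and $\mathfrak y=\mathfrak v'$ for an ultrafilter $\mathfrak v$ on $I$. Either $\mathfrak v$ is principal and $(\mathfrak y,y)$ is a loop, or $\mathfrak v=\mathfrak u$ and $y=\infty$.

So $(Y,c)$ is a category. On the subcategory $I\sqcup\{\infty\}$, the map given by $g(i)=u_i$ and $g(\infty)=\lim_{\mathfrak u}u\otimes\lim_{\mathfrak u}v$ is a functor to $V$. Any functor on $Y$ extending it satisfies $g(i')\ge u_i\otimes v_i$. Hence $g(\infty)\ge\lim_{\mathfrak u}(u\otimes v)$. $\square$

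### Part 2: one closure step is not enough

Let $V=[-\infty,\infty]$, with $\otimes=+$, $k=0$ and $-\infty$ absorbing. Write $[\,\cdot\,]$ for the indicator of a statement. Let $A=\{x_n:n\in\mathbb Z\}$ be the subcategory of the power $V^{\mathbb Z}$ given by $x_n(i)=|n|+[i\ge n]$. Its structure is
$$a(\dot x_n,x_l)=|l|-|n|-[n<l],\qquad a(\mathfrak a,x_l)=-\infty\quad\text{for non-principal }\mathfrak a.$$

Let $(R,c)$ be complete and contain $A$. Abbreviate $c(\dot r,r')$ to $c(r,r')$. Transitivity gives
$$c(\mathfrak r,r)+c(r,r')\le c(\mathfrak r,r'),\qquad\lim\nolimits_{\mathfrak r}c(r,-)+c(\mathfrak r,r')\le c(r,r').\tag{7.1}$$
Formula (5.1) becomes
$$z\in\operatorname{cl}S\iff0\le\sup_{\mathfrak r\ni S}\big(\lim\nolimits_{\mathfrak r}c(z,-)+c(\mathfrak r,z)\big).\tag{7.2}$$

By §4, the underlying $V$-category of $R$ is Cauchy complete. Let $y_n$ be a limit of its Cauchy pair $\big(c(x_n,-)+|n|,\ c(-,x_n)-|n|\big)$. Then $c(y_n,x_n)\ge|n|$ and $c(x_n,y_n)\ge-|n|$. So $y_n\in\operatorname{cl}A$, and
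$$c(y_n,-)=c(x_n,-)+|n|,\qquad c(-,y_n)=c(-,x_n)-|n|,\qquad c(y_n,y_l)=-[n<l].$$

Let $\mathfrak u$ be the image under $n\mapsto y_n$ of a non-principal ultrafilter on $\mathbb N$. Since $c(y_l,y_n)=0$ for $l\ge n$, transitivity gives $c(\mathfrak u,y_n)\ge0$. Let $\varphi$ be $0$ at all $y_n$ and let $\psi$ be $0$ at $\mathfrak u$, with both equal to $-\infty$ elsewhere. This is a Cauchy pair on $R$. A limit $z$ of it satisfies
$$c(\mathfrak u,z)\ge0,\qquad c(z,y_n)\ge0\quad(n\in\mathbb Z).$$
By (7.2), $z\in\operatorname{cl}\operatorname{cl}A$.

We show that $z\notin\operatorname{cl}A$. The second rule in (7.1), with $r=y_{n-1}$, gives $-1+c(\mathfrak u,y_n)\le-1$. The first rule then gives $c(z,y_n)\le0$. It also gives $c(y_n,z)\le c(y_n,y_{n+1})=-1$. Hence
$$c(z,x_n)+c(x_n,z)=c(z,y_n)+c(y_n,z)\le-1.$$
For non-principal $\mathfrak a\ni A$, the inequality $c(z,x_0)\ge0$ gives $c(\mathfrak a,z)\le c(\mathfrak a,x_0)=-\infty$. By (7.2), $z\notin\operatorname{cl}A$.

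Finally, let $\tilde A\subseteq PA$ consist of the right adjoint presheaves. If $\varphi\dashv\psi$, then (2.1) shows that the point $\psi\in PA$ is a $j$-limit of $(\varphi,\psi)$. So every point of $\tilde A$ lies in $\operatorname{cl}(jA)$, and $\tilde A$ cannot be complete. $\square$

### Part 3: a lax extension with no completion

Let $V=([0,1],\wedge,1)$, and let $M=\langle s,t\mid ts=1\rangle$ be the bicyclic monoid. Its elements have unique normal forms $s^it^l$. Let $TX=M\times X$ be the monad for left $M$-sets.

Put $\sigma_1(v)=v$, and $\sigma_g(v)=[v=1]$ for $g\ne1$. Define
$$\hat Tr\big((g,x),(h,y)\big)=[g=h]\wedge\sigma_g(r(x,y)).$$
The maps $\sigma_g$ preserve $0$, $1$ and $\wedge$, and $\sigma_g\sigma_h\le\sigma_{gh}$. So $\hat T$ is a lax extension. It agrees with $T$ on maps and commutes with converse, as [CH, §2.1] requires.

An $M$-set $X$ is a separated category with $a((g,x),x')=[gx=x']$. Products of $M$-sets are also their products as categories.

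Given $\varphi\dashv\psi$ with $\varphi:Y\rightharpoonup X$, fix $y\in Y$. Write $\varphi(h,x)=\varphi((h,y),x)$ and $\psi(g,x)=\psi((g,x),y)$. The module and adjunction axioms imply:

(i) $\sigma_g\varphi(h,x)\le\varphi(gh,gx)$;

(ii) $\psi(g,hx)\le\psi(gh,x)$;

(iii) if $\sigma_h\psi(g,x)\wedge\varphi(h,x')>0$, then $hgx=x'$;

(iv) $\sup\{\sigma_g\varphi(h,x)\wedge\psi(g,x):gh=1,\ x\in X\}=1$.

For $Y=(1,e_1^\circ)$, these conditions are also sufficient for an adjunction of modules.

**The $M$-set $M$ is complete.** Index the triples in (iv) with positive value as $(g_i,h_i,x_i)$, with values $v_i$. Thus $\sup v_i=1$.

By (i), $\varphi(1,g_ix_i)\ge v_i$. By (iii) with $h=1$, all the $g_ix_i$ equal one element $z$. So $\varphi(1,z)=1$.

By (ii), $\psi(z,1)\ge\psi(g_i,x_i)\ge v_i$, so $\psi(z,1)=1$. Now (iii) gives $h_iz=x_i$. By (ii) again, $\psi(1,z)\ge\psi(g_i,h_iz)\ge v_i$. So $\psi(1,z)=1$.

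Such a $z$ exists for each $y$, so the adjunction is representable by Lemma 2.

**The $M$-set $M^{\mathbb N}$ is not complete.** Let $x_i$ have coordinate $1$ at $i$ and $st$ elsewhere. The $x_i$ are distinct, and $tx_i=z:=(t,t,\dots)$ for all $i$. Choose $v_i<1$ with $\sup v_i=1$, and put
$$\varphi(h,x)=[\,\exists g,i:\ h=gs,\ x=gx_i\,],\qquad\psi(h,x)=\sup\{v_i:\exists g\ (h=tg,\ gx=x_i)\}.$$
Conditions (i) and (ii) are immediate. Condition (iv) follows from the triples $(t,s,x_i)$.

The equation $tg=h$ has at most two solutions $g$, and each determines at most one $i$ with $gx=x_i$. So $\psi<1$ everywhere, and (iii) is vacuous for $h\ne1$. For $h=1$, note that $gs=1$ forces $g=t$. Thus $\varphi(1,x')>0$ forces $x'=z$, while $\psi(g,x)>0$ forces $gx=z$. This proves (iii).

So $\varphi\dashv\psi$. The adjunction is not representable, because $\psi$ never takes the value $1$.

Thus the separated complete categories are not closed under products, and so they are not reflective. Moreover, $M^{\mathbb N}$ is a $\mathbb T$-algebra whose underlying $V$-category is discrete, and discrete categories over this $V$ are Cauchy complete. So the equivalence in Theorem A fails as well. $\square$
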